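\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\CP{{\mathcal P}}
\def\CF{{\mathcal F}}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\theenumi}{\alph{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A moment dichotomy for conditioned exit measures]
{A Moment Dichotomy for Conditionings of $\psi$-super Brownian Exit Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We condition the exit measure of a $\psi$-super Brownian motion to charge $n$ sets that shrink, at arbitrary rates, to distinct boundary points of a Lipschitz domain. Athreya and Salisbury found the limit when the L\'evy measure has an exponential moment, and conjectured that an $n$-th moment is enough. We show that this condition is both sufficient and necessary. When the $n$-th moment is infinite we obtain exact asymptotics for the hitting rate, with no regularity assumption on the tail of the L\'evy measure. The conditioned exit measure is then close in total variation to one produced by a single trunk that ends in a single large mass. For stable branching we identify the limit laws of the trunk and the scaling limit of the exploding mass.
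\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $X$ be the $\psi$-super Brownian motion in $\R^d$. Its mass moves by Brownian motion and reproduces according to the branching mechanism
\begin{equation}\label{psi}
\psi(\lambda)=a_1\lambda+a_2\lambda^2+\int_0^\infty[e^{-\lambda r}-1+\lambda r]\,\pi(dr).
\end{equation}
Freezing the mass as it leaves a bounded domain $D$ produces the exit measure $X^D$. Under the excursion measure $\N_y$, the rate $u(y)=\N_y(X^D(\Gamma)>0)$ at which a set $\Gamma\subset\partial D$ is charged solves $\frac12\Delta u=\psi(u)$. In high dimensions this rate typically tends to zero as $\Gamma$ shrinks to a point. Conditioning on hitting points then has to be defined by a limit.

Salisbury and Verzani \cite{sv1} found this limit for $n$ points $z_1,\dots,z_n$ when $\psi(\lambda)=2\lambda^2$ and $d\ge4$, using estimates of Abraham and Le Gall \cite{al}. It is the transform of $\N_y$ by a martingale that is a polynomial of degree $n$ in the exit measure. Athreya and Salisbury \cite[Theorems 4.1 and 4.2]{as} extended the result to L\'evy measures $\pi$ with an exponential moment. They took $D$ of class $C^2$, $d\ge4$, $a_1=0$, and balls of a common radius as targets. They conjectured that $\int_1^\infty r^n\pi(dr)<\infty$ should suffice, and proved the corresponding hitting asymptotics for $n=2$ \cite[Section 4.2.1]{as}. For the stable mechanism $\lambda^{1+\beta}$ they showed that mass explodes along analytic approximations. Their discussion of conditioning the stable process itself \cite[Section 4.5]{as} is heuristic. We know of no later progress on either question.

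Our aim is to find the asymptotics whatever the tail of $\pi$. We let $D$ be a bounded Lipschitz domain in dimension $d\ge3$, allow $a_1\ge0$, and take arbitrary Borel targets shrinking to the $z_i$ at unrelated rates. Write $p_i$ for the rate of hitting the $i$-th target from a base point, $K_i$ for the Martin kernel at $z_i$, and $U$ for the potential operator. Besides the Keller--Osserman condition, which makes hitting rates finite, we need only that $p_i\to0$. Theorem \ref{main} says that the rate of hitting all $n$ targets from $y$ is asymptotic to
\[
\begin{cases}
\ p_1\cdots p_n\,K^N(y) &\text{if }\int_1^\infty r^n\,\pi(dr)<\infty,\\[2mm]
\ \displaystyle U\Big[\int_0^\infty\prod_{i=1}^n\big(1-e^{-rp_iK_i}\big)\,\pi(dr)\Big](y)
&\text{if }\int_1^\infty r^n\,\pi(dr)=\infty,
\end{cases}
\]
where $K^N$ is the sum over trees found in \cite{as}. In the first case the conditioned process converges in total variation, on every compact subdomain, to the polynomial transform. In the second case the conditioned exit measures from subdomains are not even tight (Theorem \ref{limit}). So the conjecture holds, and its hypothesis cannot be weakened.

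The second formula says that one large mass $r$ is created at one point, and that its descendants reach the targets independently. We show that this describes the conditioned exit measure in total variation (Theorem \ref{jump}). For stable branching the hitting rate has order $p_1p_2^\beta$, where $p_1\le p_2$ are the two smallest of the $p_i$, and the exploding mass has order $1/p_2$ (Theorem \ref{stable}). This confirms the two extreme trunks predicted in \cite{as}. The intermediate trunks turn out to differ from the ones predicted there (Example \ref{two}).

The families $u^A,v^A,v_A$ used below, the induction over subsets, and the use of compactness and the 3G inequality come from \cite{sv1}, \cite{sv2} and \cite{as}. So does the decomposition at the first branch point. Three ingredients are new. We replace the alternating power series of \cite{as} by a covering probability, which is positive and needs no moments beyond the first. We work below a level set of the one-target solutions instead of outside a ball, so that no estimate of $p_i$ is needed. Finally, some inequalities for integrals against $\pi$ show that a single large jump dominates as soon as the $n$-th moment is infinite.

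Backbone descriptions of conditioned superprocesses go back to Evans \cite{ev}. For non-binary branching see Etheridge and Williams \cite{ew} and Kyprianou et al.\ \cite{klmr}. Salisbury and Sezer \cite{ss} treat other conditionings of the exit measure for binary branching. A finite spine ending in one huge node is familiar from conditioned Galton--Watson and L\'evy trees, where it is called condensation. See Janson \cite{ja}, Abraham and Delmas \cite{ad}, and Abraham, Delmas and Nassif \cite{adn}. Those papers condition on non-spatial quantities such as size or maximal degree, and we do not use their results.

\subsection{Layout of the paper}
Section \ref{prelim} collects the facts we need about killed Brownian motion and exit measures, and derives the basic equation (Lemma \ref{cover}). In Section \ref{hitting} we prove the hitting asymptotics. The main estimates there are Lemmas \ref{integrals} and \ref{bound}. Section \ref{conditioned} deals with the conditioned process: first its limit, then the explosion of mass, and last the stable case.

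\section{Preliminaries}\label{prelim}

\subsection{Notation}
Fix $n\ge2$ and let $N=\{1,\dots,n\}$. For $A\subset N$, let $\CP(A)$ be the set of partitions of $A$, and $\CP_2(A)$ the set of those with at least two blocks. The total mass of a measure $\mu$ is $\|\mu\|$. Throughout, $D\subset\R^d$ is a bounded Lipschitz domain, $d\ge3$, and $x\in D$ is a fixed base point. The letter $Q$ denotes a smooth domain with $\overline Q\subset D$. Constants $c$ may change from line to line, but never depend on the parameter $\epsilon$ of Section \ref{hitting}.

\subsection{Facts about killed Brownian motion}
Let $a_1\ge0$ and $L=\frac12\Delta-a_1$. The words harmonic and superharmonic refer to $L$. Under $P_y$, let $\xi$ be Brownian motion from $y$, killed at rate $a_1$ and on leaving $D$, with lifetime $\ell$. Let $\tau$ be the first time that $\xi$ leaves $Q$ or dies. Set
\[
Uf(y)=P_y\!\int_0^\ell\! f(\xi_t)\,dt,\quad
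U_Qf(y)=P_y\!\int_0^\tau\! f(\xi_t)\,dt,\quad
H_Q\phi(y)=P_y[\phi(\xi_\tau);\tau<\ell].
\]
We also write $U_D=U$, and $H_D$ for the solution operator of the Dirichlet problem in $D$.

\begin{lemma}\label{linear}
Let $z\in\partial D$.
\begin{enumerate}
\item There is exactly one positive harmonic function $K(\cdot,z)$ on $D$ that vanishes continuously on $\partial D\setminus\{z\}$ and equals $1$ at $x$.
\item For each $\eta>0$ there are $\eta'\in(0,\eta)$ and $c$ with the following property. If $h\ge0$ is harmonic in $D\setminus\overline B(z,\eta')$ and vanishes continuously on $\partial D\setminus\overline B(z,\eta')$, then $h\le c\,h(x)$ on $D\setminus B(z,\eta)$.
\item For Borel $Z\subset D$ there are finite constants $\gamma(Z)$, tending to $0$ with the volume of $Z$, such that $U(1_Zh)\le\gamma(Z)h$ for every superharmonic $h\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the uniqueness of kernel functions in a Lipschitz domain. Part (b) is the Carleson estimate, applied in finitely many balls covering $\partial D\setminus B(z,\eta)$ and combined with Harnack's inequality. For both see Ancona \cite{an}.

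For $a_1=0$ the Green function satisfies the 3G inequality of \cite{cfz},
\[
G(y,w)G(w,y')\le c\,G(y,y')\big(|y-w|^{2-d}+|w-y'|^{2-d}\big).
\]
Integrating in $w$ bounds the expected lifetime of conditioned Brownian motion. By Jensen's inequality the Green function for $a_1>0$ is therefore comparable to the one for $a_1=0$, and satisfies the same inequality. This gives (c) for potentials, with $\gamma(Z)=2c\sup_y\int_Z|y-w|^{2-d}dw$. Every superharmonic $h\ge0$ is an increasing limit of potentials.
\end{proof}

\subsection{$\psi$-super Brownian motion}
We assume throughout that $a_1,a_2\ge0$ in \eqref{psi}, and that
\begin{equation}\label{KO}
\int_0^\infty(r\wedge r^2)\,\pi(dr)<\infty,\qquad
\int_1^\infty\Big(\int_0^t\psi(\lambda)\,d\lambda\Big)^{-1/2}dt<\infty.
\end{equation}
The second condition is that of Keller \cite{ke} and Osserman \cite{os}. It ensures that every ball carries a positive solution of $\frac12\Delta u=\psi(u)$ that tends to infinity at the boundary. By comparison, the non-negative solutions in $D$ are then locally uniformly bounded.

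Put $\psi_0(\lambda)=\psi(\lambda)-a_1\lambda$. The ratio $\psi_0(\lambda)/\lambda$ is increasing and tends to $0$ as $\lambda\downarrow0$. We treat the quadratic and jump parts together, through the positive linear functional
\[
\Lambda(f)=2a_2\lim_{r\downarrow0}r^{-2}f(r)+\int_0^\infty f(r)\,\pi(dr).
\]
Thus $\psi_0(\lambda)=\Lambda(e^{-\lambda r}-1+\lambda r)$ and $\psi_0'(\lambda)=\Lambda(r(1-e^{-\lambda r}))$. For $j\ge2$ let
\[
m_j=\Lambda(r^j)=(-1)^j\psi^{(j)}(0+)\in[0,\infty].
\]
Then $m_2>0$, and $m_n<\infty$ if and only if $\int_1^\infty r^n\pi(dr)<\infty$.

Let $\PP_\mu$ be the law of the process started from $\mu$. Let $\CF_Q$ be generated by the exit measures from $Q$ and its subdomains. We use the following standard facts; see \cite{dy02}, \cite{dy04}, \cite[Section 4.3]{dl} and \cite{rr}.
\begin{itemize}
\item For bounded Borel $\phi\ge0$, the function $V_Q\phi(y)=\N_y(1-e^{-\la X^Q,\phi\ra})$ is the unique non-negative solution of $V+U_Q\psi_0(V)=H_Q\phi$. Also $\N_y\la X^Q,\phi\ra=H_Q\phi(y)$. The same holds with $D$ in place of $Q$.
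\item Under $\PP_\mu$ the process is the sum of a Poisson family of excursions, with intensity $\int\N_y\,\mu(dy)$.
\item (Markov property.) Let $y\in Q$. Under $\N_y$ or $\PP_{r\delta_y}$, the law of $X^D$ given $\CF_Q$ is its law under $\PP_{X^Q}$.
\end{itemize}

\begin{lemma}\label{lln}
Let $\phi\ge0$ be bounded. As $r\to\infty$, $r^{-1}\la X^Q,\phi\ra-H_Q\phi(y)\to0$ in $\PP_{r\delta_y}$-probability, uniformly in $y\in Q$.
\end{lemma}

\begin{proof}
The Laplace exponent of $r^{-1}\la X^Q,\phi\ra$ at $\lambda$ is $rV_Q(\lambda\phi/r)(y)$. It differs from $\lambda H_Q\phi(y)$ by at most $r\psi_0(\lambda\sup\phi/r)\sup U1$, which tends to $0$.
\end{proof}

\subsection{Potentials and coverings}
Let $\Gamma_1,\dots,\Gamma_n$ be Borel subsets of $\partial D$. Put $S=\{i:X^D(\Gamma_i)>0\}$ and $E=\{S=N\}$. For non-empty $A\subset N$ define
\[
u^A(y)=\N_y(S\cap A\ne\emptyset),\qquad v^A(y)=\N_y(S\supset A),\qquad v_A(y)=\N_y(S=A).
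\]
We set $u^\emptyset=0$ and $u^i=u^{\{i\}}=v^{\{i\}}$. Note that $v_N=v^N$, and that
\begin{equation}\label{exact}
0\le v^A-v_A\le\sum_{j\notin A}v^{A\cup\{j\}}.
\end{equation}
The function $u^A$ is the increasing limit of $V_D(k1_{\cup_{i\in A}\Gamma_i})$ as $k\to\infty$. By \eqref{KO} it is finite and solves $Lu^A=\psi_0(u^A)$. By inclusion-exclusion, $v^A=-\sum_{B\subset A}(-1)^{|B|}u^B$.

Let $\mu$ be a finite measure with compact support in $D$. Under $\PP_\mu$ each excursion has its own set $S$, which we call its \emph{label}. The numbers of excursions with the various non-empty labels $B$ are independent Poisson variables with means $\la\mu,v_B\ra$. The set $S$ of the whole process is the union of the labels. Define
\begin{gather*}
\chi(\mu)=\PP_\mu(E)=\sum_{A\subset N}(-1)^{|A|}e^{-\la\mu,u^A\ra},\qquad
\Pi_0(r,y)=\prod_{i\in N}\big(1-e^{-rv_{\{i\}}(y)}\big),\\
\rho_A(r,y)=\PP_{r\delta_y}(S\supset A,\text{ but no single label contains }A).
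\end{gather*}

\begin{lemma}\label{cover}
Let $|A|\ge2$ and $F_A(y)=\Lambda(\rho_A(\cdot,y))$. Then
\begin{equation}\label{pde}
Lv^A=\psi_0(v^A)-F_A .
\end{equation}
Moreover,
\begin{gather}
e^{-\la\mu,u^N\ra}\sum_{\sigma\in\CP(N)}\prod_{C\in\sigma}\la\mu,v_C\ra\le\chi(\mu)\le\sum_{\sigma\in\CP(N)}\prod_{C\in\sigma}\la\mu,v^C\ra,\label{chi}\\
\rho_A\le\sum_{\sigma\in\CP_2(A)}\prod_{C\in\sigma}(1\wedge rv^C),\qquad
\rho_N\ge e^{-ru^N}\sum_{\sigma\in\CP_2(N)}\prod_{C\in\sigma}rv_C,\label{rho1}\\
e^{-rv^N}\Pi_0\le\rho_N\le\Pi_0+\sum_{i\in N}\ \sum_{\substack{\sigma\in\CP_2(N)\\ \{i\}\notin\sigma}}e^{-rv_{\{i\}}}\prod_{C\in\sigma}(1\wedge rv^C).\label{rho2}
\end{gather}
\end{lemma}

\begin{proof}
Computing $\PP_{r\delta_y}(S\supset A)$ in two ways gives
\[
\sum_{B\subset A}(-1)^{|B|}e^{-ru^B}=1-e^{-rv^A}+\rho_A .
\]
Therefore
\[
-\sum_{B\subset A}(-1)^{|B|}\big(e^{-ru^B}-1+ru^B\big)=\big(e^{-rv^A}-1+rv^A\big)-\rho_A .
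\]
Applying $\Lambda$ gives \eqref{pde}.

Say that a partition $\sigma$ is \emph{realized} if its blocks are contained in the labels of distinct excursions. Fix a subfamily $\sigma'\subset\sigma$. The expected number of choices of distinct excursions for the blocks in $\sigma'$ is $\prod_{C\in\sigma'}\la\mu,v^C\ra$. So $\sigma$ is realized with probability at most $\prod_{C\in\sigma}(1\wedge\la\mu,v^C\ra)$. If $S\supset A$, assign each $i\in A$ to an excursion whose label contains $i$. This realizes a partition of $A$, which has at least two blocks if no label contains $A$. The upper bounds in \eqref{chi} and \eqref{rho1} follow. For the lower bounds, use the disjoint events that the non-empty labels are exactly the blocks of $\sigma$, each occurring once.

Next, $\Pi_0$ is the probability that every singleton occurs as a label. This event is independent of the absence of the label $N$, which gives the lower bound in \eqref{rho2}. For the upper bound, suppose that $S=N$ while neither $N$ nor $\{i\}$ occurs as a label. Take as one block a label containing $i$, and assign the other indices as before. This realizes some $\sigma\in\CP_2(N)$ with $\{i\}\notin\sigma$, using only excursions whose label is not $\{i\}$. Those excursions are independent of the absence of the label $\{i\}$, which has probability $e^{-rv_{\{i\}}}$.
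\end{proof}

\section{Hitting $n$ small sets}\label{hitting}

\subsection{The targets}
Fix distinct points $z_1,\dots,z_n\in\partial D$. Let $K_i=K(\cdot,z_i)$ and $\overline K=1+\sum_iK_i$. From now on the targets depend on a parameter $\epsilon\downarrow0$, which we usually suppress. Our standing assumptions are \eqref{KO} and
\begin{equation}\label{H}
\Gamma_i\subset\partial D\cap B(z_i,\epsilon),\qquad 0<p_i:=u^i(x)\to0\quad\text{as }\epsilon\to0,\qquad i\in N.
\end{equation}
Here $\epsilon$ is only an upper bound for the sizes of the targets, and no relation among the $p_i$ is assumed. Positivity of $p_i$ just means that $\Gamma_i$ has positive harmonic measure. We write $p^A=\prod_{i\in A}p_i$ and $\bar p=\max_ip_i$, and always take $\epsilon$ sufficiently small.

Fix $\lambda_0>0$ with $\gamma(D)\psi_0(\lambda_0)/\lambda_0\le\frac12$, and define
\[
h_i=\frac1{p_i}\Big[u^i\wedge\lambda_0+U\big(\psi_0(u^i)1_{\{u^i<\lambda_0\}}\big)\Big].
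\]

\begin{lemma}\label{one}
Let $i\in N$ and $\eta>0$.
\begin{enumerate}
\item $u^i$ vanishes continuously on $\partial D\setminus\overline B(z_i,\epsilon)$, and $u^i\to0$ uniformly on $D\setminus B(z_i,\eta)$.
\item $h_i$ is bounded, continuous and superharmonic, and
\[ u^i\wedge\lambda_0\le p_ih_i\le2(u^i\wedge\lambda_0). \]
\item $h_i\le c_\eta$ on $D\setminus B(z_i,\eta)$ for small $\epsilon$. If $z\in\partial D\setminus\{z_i\}$, then $h_i(y)\to0$ as $(y,\epsilon)\to(z,0)$.
\item $u^i/p_i\to K_i$ locally uniformly in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_\eta(y)$ be the probability that Brownian motion from $y$ hits $\overline B(z_i,\eta)$ before leaving $D$. Since $D$ is regular, $q_\eta$ vanishes continuously on $\partial D\setminus\overline B(z_i,\eta)$.

(a) Let $\eta>\epsilon$ and $V=V_D(k1_{\Gamma_i})$. Since $V\le kH_D1_{\Gamma_i}$, it vanishes continuously on $\partial D\setminus\overline B(z_i,\epsilon)$. For $y\in D\setminus B(z_i,\eta)$, compare $V$ in $D\cap B(y,(\eta-\epsilon)/2)$ with the solution that blows up on the boundary of this ball. This bounds $V(y)$ by a constant depending only on $\eta-\epsilon$. The maximum principle and the limit $k\to\infty$ give $u^i\le c\,q_\eta$ off $B(z_i,\eta)$. This proves the first claim, and the constant is uniform in $\epsilon<\eta/2$. Also $\psi(u^i)/u^i$ is locally bounded, uniformly in $\epsilon$. So Harnack's inequality gives $u^i\le cp_i$ on compact sets. These two bounds prove the second claim.

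(b) The function $p_ih_i$ is bounded and continuous, and is harmonic on $\{u^i<\lambda_0\}$. It lies below the superharmonic function $\lambda_0+U(\psi_0(u^i)1_{\{u^i<\lambda_0\}})$, with equality on $\{u^i\ge\lambda_0\}$. Hence it is superharmonic. By Lemma \ref{linear}(c),
\[
p_ih_i\le u^i\wedge\lambda_0+\frac{\psi_0(\lambda_0)}{\lambda_0}U(p_ih_i)\le u^i\wedge\lambda_0+\tfrac12p_ih_i .
\]

(c) Take $\eta'$ from Lemma \ref{linear}(b). By (a) and (b), for small $\epsilon$ the function $h_i$ is harmonic off $\overline B(z_i,\eta')$ and vanishes on that part of $\partial D$. Also $h_i(x)\le2$. So $h_i\le c_\eta$ off $B(z_i,\eta)$, and then $h_i\le c_\eta q_\eta$ there by the maximum principle.

(d) The functions $u^i/p_i$ are locally bounded, and $L(u^i/p_i)=\psi_0(u^i)/p_i\to0$ locally uniformly. By interior estimates they are relatively compact for locally uniform convergence. Any limit point is non-negative, harmonic, and equal to $1$ at $x$. By (a), (b) and (c) it vanishes continuously on $\partial D\setminus\{z_i\}$. So it is $K_i$.
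\end{proof}

\begin{remark}\label{polar}
The condition $p_i\to0$ is necessary for (d). Without it, a subsequence of $u^i$ converges to a positive solution of $Lu=\psi_0(u)$, and such a solution is not harmonic.

The condition holds for all targets if $D$ is $C^2$ and $\psi(\lambda)\ge c\lambda^q$ for $\lambda\ge\lambda_1$, where $q=(d+1)/(d-1)$. To see this, note that the hitting rates of $\partial D\cap B(z_i,\epsilon)$ decrease to a solution $u$ vanishing on $\partial D\setminus\{z_i\}$. Then $(u-\lambda_1)^+$ is a subsolution of $\frac12\Delta w=cw^q$. For this equation the maximal solution vanishing off one boundary point is zero, by Gmira and V\'eron \cite{gv}. So $u$ is bounded, and hence zero. In $C^2$ domains we thus cover $a_2>0$ in every dimension $d\ge3$, and $\psi(\lambda)=\lambda^{1+\beta}$ for $d\ge1+2/\beta$. The proofs in \cite{as} use the bound $u^i\le c\,\mathrm{dist}(\cdot,\partial D)^{-2}$, which belongs to the case $a_2>0$.
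\end{remark}

\subsection{Asymptotics for general $\psi$}
If $m_n<\infty$, define recursively, as in \cite{as},
\[
K^{\{i\}}=K_i,\qquad K^A=\sum_{\sigma\in\CP_2(A)}m_{|\sigma|}\,U\Big(\prod_{C\in\sigma}K^C\Big)\quad\text{for }|A|\ge2 .
\]
For any $\pi$, define
\[
\Pi(r,y)=\prod_{i\in N}\big(1-e^{-rp_iK_i(y)}\big),\qquad
g_\epsilon(y)=\int_0^\infty\Pi(r,y)\,\pi(dr),\qquad W=Ug_\epsilon .
\]
To measure orders of magnitude, let $\nu=\delta_1+\pi|_{[1,\infty)}$, and for non-empty $A$ set
\[
f_A(r)=\prod_{i\in A}(1\wedge rp_i),\qquad\omega_A=\int f_A\,d\nu,\qquad\omega=\omega_N .
\]

\begin{theorem}\label{main}
Assume \eqref{KO} and \eqref{H}. The following hold locally uniformly in $D$ as $\epsilon\to0$.
\begin{enumerate}
\item If $m_n<\infty$, then for every non-empty $A\subset N$ we have $0<K^A<\infty$ and $v^A/p^A\to K^A$.
\item If $m_n=\infty$, then $v^N/W\to1$ and $v^N/p^N\to\infty$. Every sequence $\epsilon\to0$ has a subsequence along which $g_\epsilon/\omega$ converges to a continuous $g>0$. Along such a subsequence, $v^N/\omega\to Ug<\infty$.
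\end{enumerate}
\end{theorem}

The proof rests on three lemmas. Put
\[
M=\int r\,\nu(dr)<\infty,\qquad\Theta(t)=\int s(1\wedge st)\,\nu(ds).
\]
By dominated convergence, $\Theta(t)\to0$ as $t\to0$. Since $\nu$ is carried by $[1,\infty)$, we have for distinct $i,j\in A$
\begin{equation}\label{easy}
p^A\le\omega_A\le Mp_i,\qquad p_i\,\omega_{A\setminus\{i\}}\le\omega_A,\qquad\omega_{\{i,j\}}\le p_i\Theta(p_j).
\end{equation}
The first pair of inequalities also holds for $A=\{i\}$.

\begin{lemma}\label{integrals}
\begin{enumerate}
\item If $B\ne\emptyset$ and $\varphi\ge0$ is non-decreasing, then
\[
\int(1\wedge r\omega_B)\varphi(r)\,\nu(dr)\le(1+2M)\int f_B\varphi\,d\nu .
\]
Consequently $\int\prod_{C\in\sigma}(1\wedge r\omega_C)\,\nu(dr)\le c\,\omega_A$ for $\sigma\in\CP(A)$.
\item If $m_n=\infty$, then $p^N=o(\omega)$, and $\prod_{C\in\sigma}\omega_C=o(\omega)$ for $\sigma\in\CP_2(N)$.
\item If $m_n=\infty$, $\kappa>0$, $\sigma\in\CP_2(N)$ and $\{i\}\notin\sigma$, then
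\[
\int e^{-\kappa rp_i}\prod_{C\in\sigma}(1\wedge r\omega_C)\,\nu(dr)=o(\omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r_0=1/\min_{i\in B}p_i$. For $r\ge r_0$ we have $f_B(r)=1$, so this range contributes at most $\int f_B\varphi\,d\nu$. The rest is at most
\[
\iint_{r<r_0}rf_B(s)\varphi(r)\,\nu(ds)\,\nu(dr).
\]
The ratio $f_B(s)/s$ is non-decreasing on $(0,r_0]$. So for $s\le r$ the integrand is at most $sf_B(r)\varphi(r)$. For $s>r$ it is at most $rf_B(s)\varphi(s)$. Each of the two regions therefore contributes at most $M\int f_B\varphi\,d\nu$. For the second assertion, apply the first to the blocks of $\sigma$ one at a time.

(b) Fatou's lemma gives $\liminf\omega/p^N\ge\int r^n\,\nu(dr)=\infty$. Now fix $b\ge1$ and put $t=\bar p+1/b$. If $s\le r$ and $r>b$, then
\[
\frac{1\wedge sp_j}{1\wedge rp_j}\le1\wedge\big(s\max(p_j,1/r)\big)\le1\wedge st .
\]
Hence, for non-empty $B$,
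\begin{equation}\label{gain}
f_B(s)\le(1\wedge st)f_B(r)\qquad(s\le r,\ r>b).
\end{equation}
Let $B$ and $B'$ be disjoint and non-empty. Write $\omega_B\omega_{B'}=\iint f_B(s)f_{B'}(r)\,\nu(ds)\,\nu(dr)$. Where $\max(r,s)>b$, apply \eqref{gain} to the factor with the smaller argument. This gives
\[
\omega_B\omega_{B'}\le M^2b^np^{B\cup B'}+2\Theta(t)\,\omega_{B\cup B'} .
\]
In particular $\omega_B\omega_{B'}\le c\,\omega_{B\cup B'}$. If $B\cup B'=N$, letting $\epsilon\to0$ and then $b\to\infty$ shows that $\omega_B\omega_{B'}=o(\omega)$. Merging the blocks of $\sigma$ successively proves (b).

(c) Let $B$ be the block containing $i$, so that $|B|\ge2$. Put $\varphi(r)=\prod_{C\ne B}(1\wedge r\omega_C)$, and keep $b$ and $t$ as above. The range $r\le b$ contributes at most $Mb^n\prod_C\omega_C$, which is $o(\omega)$ by (b). The rest is at most
\[
\iint_{r>b}e^{-\kappa rp_i}\,rf_B(s)\varphi(r)\,\nu(ds)\,\nu(dr).
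\]
For $s>r$ the integrand is at most $rf_B(s)\varphi(s)$, and $\int_{r>b}r\,\nu(dr)\le\Theta(t)$. For $s\le r$, \eqref{gain} gives
\[
f_B(s)\le sp_i(1\wedge st)f_{B\setminus\{i\}}(r).
\]
Since $rp_ie^{-\kappa rp_i}\le c(1\wedge rp_i)$, the integrand is then at most $c\,s(1\wedge st)f_B(r)\varphi(r)$. So the double integral is at most $c\,\Theta(t)\int f_B\varphi\,d\nu$, and by (a) this is at most $c\,\Theta(t)\omega$. The constant does not depend on $b$. Let $\epsilon\to0$ and then $b\to\infty$.
\end{proof}

The next lemma controls $v^A$ on the whole of $D$, including the points close to the targets. Write $h_A=\sum_{i\in A}h_i$.

\begin{lemma}\label{bound}
There are constants $c$ and $\delta_\epsilon\to0$ such that for $|A|\ge2$,
\begin{equation}\label{apriori}
v^A\le\omega_A\big[c\,U(1+h_A)+\delta_\epsilon h_A\big]\quad\text{on }D .
\end{equation}
For every non-empty $A$ we have $v^A\le c\,\omega_A$ on compact subsets of $D$.
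\end{lemma}

\begin{proof}
We prove \eqref{apriori} by induction on $|A|$, together with
\begin{equation}\label{induct}
v^A\wedge\lambda_0\le c\,\omega_A(U1+h_A).
\end{equation}
For $|A|=1$, \eqref{induct} is Lemma \ref{one}(b). For $|A|\ge2$ it follows from \eqref{apriori} and Lemma \ref{linear}(c). It implies the last assertion, since $v^A\to0$ on compact sets.

So let $|A|\ge2$, and assume \eqref{induct} for the non-empty proper subsets of $A$. Let
\[
\Omega=\{y\in D:u^i(y)<\lambda_0\text{ for all }i\in A\}.
\]

\textbf{Step 1: outside $\Omega$.} Let $i\in A$. By Lemma \ref{one}(a), the set $\{u^i\ge\lambda_0\}$ shrinks to $z_i$. On this set $v^{A\setminus\{i\}}<\lambda_0$. Also $U1+h_{A\setminus\{i\}}\to0$ uniformly on it, by Lemma \ref{one}(c) and the regularity of $D$. Finally $p_ih_i\ge\lambda_0$ on it. By \eqref{induct} and \eqref{easy}, we have on this set
\[
v^A\le v^{A\setminus\{i\}}\le o(1)\,\omega_{A\setminus\{i\}}\le o(1)\,\omega_{A\setminus\{i\}}\frac{p_ih_i}{\lambda_0}\le o(1)\,\omega_Ah_i .
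\]
Thus $v^A\le\delta_\epsilon\omega_Ah_A$ on $D\setminus\Omega$, for some $\delta_\epsilon\to0$.

\textbf{Step 2: inside $\Omega$.} Here \eqref{induct} gives $v^C\le c\,\omega_C(1+h_C)$ for each non-empty proper subset $C$ of $A$. By \eqref{rho1},
\[
F_A\le c\sum_{\sigma\in\CP_2(A)}\Big(\prod_{C\in\sigma}(1+h_C)\Big)\,\Lambda\Big(\prod_{C\in\sigma}(1\wedge r\omega_C)\Big).
\]
By Lemma \ref{one}(c), at each point all but at most one of the $h_i$ are bounded by a fixed constant. So the first product is at most $c(1+h_A)$. For $r\le1$ the second product is at most $r^2\prod_C\omega_C$. Since $\nu$ has an atom at $1$, its $\Lambda$-integral is therefore at most a constant times its $\nu$-integral. Lemma \ref{integrals}(a) now gives $F_A\le c\,\omega_A(1+h_A)$ on $\Omega$.

\textbf{Step 3.} With this $c$, subtract the right side of \eqref{apriori} from $v^A$. The difference is continuous on $D$. It is subharmonic on $\Omega$, by \eqref{pde}, Step 2 and the superharmonicity of $h_A$. It is non-positive on $D\setminus\Omega$, by Step 1. Its upper limit is non-positive at every point of $\partial D$, because $v^A\le\min_{i\in A}u^i$ and the balls $\overline B(z_i,\epsilon)$ are disjoint. The maximum principle completes the induction.
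\end{proof}

\begin{lemma}\label{pass}
Suppose that $F_N/\omega\to g$ locally uniformly, along a sequence $\epsilon\to0$. Then $Ug<\infty$, and $v^N/\omega\to Ug$ locally uniformly along that sequence.
\end{lemma}

\begin{proof}
By Lemma \ref{bound}, $v^N/\omega$ is locally bounded, and so $\psi_0(v^N)/\omega\to0$ locally uniformly. By \eqref{pde} and interior estimates, the functions $v^N/\omega$ are relatively compact. Any limit point $w\ge0$ satisfies $Lw=-g$.

For compact $Z\subset D$ we have $Uh_i\le U(1_Zh_i)+\gamma(D\setminus Z)h_i$. On a given compact set, $h_i\le3K_i$ for small $\epsilon$. Letting $\epsilon\to0$ and then $Z\uparrow D$, we get $\limsup Uh_i\le3UK_i$. So \eqref{apriori} gives $w\le c\,U\overline K$. This is a potential, and is finite by Lemma \ref{linear}(c). The harmonic part in the Riesz decomposition of $w$ therefore vanishes, and $w=Ug$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
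(a) For singletons this is Lemma \ref{one}(d). By induction on the number of targets, we may assume the claim for proper subsets of $N$. Since $m_n<\infty$, each ratio $\omega_A/p^A$ converges to $\int r^{|A|}\nu(dr)\in[1,\infty)$. By \eqref{exact} and Lemma \ref{bound}, it follows that also $v_C/p^C\to K^C$ for proper subsets $C$. Applying $\Lambda$ to \eqref{rho1} gives
\[
\sum_{\sigma\in\CP_2(N)}\Lambda\big(r^{|\sigma|}e^{-ru^N}\big)\prod_{C\in\sigma}v_C\ \le\ F_N\ \le\sum_{\sigma\in\CP_2(N)}m_{|\sigma|}\prod_{C\in\sigma}v^C .
\]
Since $u^N\to0$ locally uniformly, $F_N/p^N\to\sum_{\sigma\in\CP_2(N)}m_{|\sigma|}\prod_{C\in\sigma}K^C$ locally uniformly. Lemma \ref{pass} gives $v^N/p^N\to K^N<\infty$. Positivity follows from $m_2>0$.

(b) We use the elementary inequalities
\begin{equation}\label{concave}
\tfrac12(1\wedge t)\le1-e^{-t}\le1\wedge t,\qquad1-e^{-bt}\le(1\vee b)(1-e^{-t}).
\end{equation}
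Each $K_i$ is bounded away from $z_i$, so $\prod_i(1\vee K_i)\le c\overline K$. Also $\int f_N\,d\pi=\omega+O(p^N)$, and $p^N=o(\omega)$. Hence
\begin{equation}\label{gbound}
g_\epsilon\le c\,\omega\overline K\ \text{ on }D,\qquad g_\epsilon\ge\omega/c\ \text{ on compact sets}.
\end{equation}
Moreover $g_\epsilon(y)/g_\epsilon(y')\le\prod_i(1\vee(K_i(y)/K_i(y')))$, so $g_\epsilon/\omega$ is equicontinuous on compact sets. Every sequence thus has a subsequence along which $g_\epsilon/\omega\to g>0$ locally uniformly. Along it, $W/\omega\to Ug$ locally uniformly, by \eqref{gbound} and Lemma \ref{linear}(c). In view of Lemmas \ref{pass} and \ref{integrals}(b), it remains only to show that
\begin{equation}\label{goal}
F_N=g_\epsilon+o(\omega)\quad\text{uniformly on compact sets.}
\end{equation}

Fix a compact set. On it $v^C\le c\,\omega_C$ for every $C$, by Lemma \ref{bound}. By \eqref{exact}, \eqref{easy} and Lemma \ref{one}(d),
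\begin{equation}\label{single}
v_{\{i\}}/(p_iK_i)\to1\quad\text{uniformly.}
\end{equation}
So \eqref{concave} gives $\int\Pi_0\,d\pi=(1+o(1))g_\epsilon$. The lower bound in \eqref{rho2} yields
\[
F_N\ge\int\Pi_0\,d\pi-v^N\int r(1\wedge cr\bar p)\,\pi(dr)=g_\epsilon-o(\omega),
\]
by dominated convergence. For the upper bound we split $F_N=\Lambda(\rho_N)$ in two. By \eqref{rho1}, the $a_2$ term and the integral over $r<1$ are together at most $c\sum_{\sigma\in\CP_2(N)}\prod_{C\in\sigma}\omega_C$. This is $o(\omega)$ by Lemma \ref{integrals}(b). By \eqref{single} there is $\kappa>0$ with $v_{\{i\}}\ge\kappa p_i$. So by \eqref{rho2} and Lemma \ref{integrals}(c), the integral over $r\ge1$ is at most $\int\Pi_0\,d\pi+o(\omega)$. This proves \eqref{goal}.
\end{proof}

\section{The conditioned exit measure}\label{conditioned}

In this section we fix $Q$ and $y\in Q$, and continue to assume \eqref{KO} and \eqref{H}. By the Markov property,
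\begin{equation}\label{density}
\N_y(\Phi\mid E)=\frac1{v^N(y)}\,\N_y\big(\Phi\,\chi(X^Q)\big)
\end{equation}
for bounded $\CF_Q$-measurable $\Phi$.

\subsection{The limiting transform}

\begin{theorem}\label{limit}
\begin{enumerate}
\item Let $m_n<\infty$ and $M_Q=\sum_{\sigma\in\CP(N)}\prod_{C\in\sigma}\la X^Q,K^C\ra$. Then, uniformly over $\CF_Q$-measurable $\Phi$ with $|\Phi|\le1$,
\[
\N_y(\Phi\mid E)\to\frac{\N_y(\Phi M_Q)}{K^N(y)} .
\]
\item Let $m_n=\infty$, and let $\epsilon\to0$ along a sequence for which $g_\epsilon/\omega\to g$. For each $b<\infty$, uniformly over the same $\Phi$,
\[
\N_y\big(\Phi1_{\{\|X^Q\|\le b\}}\mid E\big)\to\frac{\N_y\big(\Phi\la X^Q,Ug\ra1_{\{\|X^Q\|\le b\}}\big)}{Ug(y)} .
\]
In particular
\[
\lim_{b\to\infty}\lim_{\epsilon\to0}\N_y(\|X^Q\|>b\mid E)=\frac{U_Qg(y)}{Ug(y)}>0 .
\]
\end{enumerate}
Thus the conditional laws of $X^Q$ converge if $m_n<\infty$, and have no tight subsequence if $m_n=\infty$.
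\end{theorem}

\begin{proof}
(a) Both $v^C/p^C$ and $v_C/p^C$ converge to $K^C>0$ uniformly on $\partial Q$. By \eqref{chi}, $\chi(X^Q)/p^N$ converges to $M_Q$ and is bounded by $cM_Q$. Since $\N_y\chi(X^Q)=v^N(y)$, Fatou's lemma gives $\N_yM_Q\le K^N(y)<\infty$. So the convergence holds in $L^1(\N_y)$. Now use \eqref{density}.

(b) By \eqref{chi} and Lemmas \ref{integrals}(b) and \ref{bound}, only the one-block partition contributes in the limit. That is, $\chi(X^Q)/\omega\to\la X^Q,Ug\ra$. On $\{\|X^Q\|\le b\}$ the ratio is at most $c_b\|X^Q\|$, which is integrable. This gives the first claim. The second follows from $\N_y\la X^Q,Ug\ra=H_QUg(y)=Ug(y)-U_Qg(y)$.
\end{proof}

\subsection{Explosion of mass}\label{explosion}
Let $m_n=\infty$. We describe the mass that escapes in Theorem \ref{limit}(b) by constructing a random measure $Y^Q$ in three steps.

\textbf{The trunk.} Choose a path $\xi_{\le\zeta}$ of duration $\zeta$ and a mass $R$, with joint law
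\begin{equation}\label{trunk}
\QQ_y(\Phi)=\frac1{W(y)}P_y\int_0^\ell dt\int_0^\infty\pi(dr)\,\Pi(r,\xi_t)\,\Phi(\xi_{\le t},r).
\end{equation}
The path is the $W$-transform of $\xi$. We write $\zeta<\tau$ for the event that it stays in $Q$.

\textbf{Immigration along the trunk.} Given a path $\xi$, take a Poisson process of measures on $\partial Q$, indexed by $s<\tau$, with intensity
\[
ds\,\Big[2a_2\N_{\xi_s}(X^Q\in\cdot)+\int_0^\infty r\,\PP_{r\delta_{\xi_s}}(X^Q\in\cdot)\,\pi(dr)\Big].
\]
Let $I_t$ be the sum of its atoms up to time $t$. This is the usual immigration along a spine. It does not depend on $\epsilon$, and given $\xi$,
\begin{equation}\label{imm}
e^{-\la I_t,\phi\ra}\quad\text{has mean}\quad\exp\Big(-\int_0^t\psi_0'(V_Q\phi(\xi_s))\,ds\Big).
\end{equation}
Expectations $P_y$ below include an average over $I$.

\textbf{The jump.} If $\zeta<\tau$, let $X'$ be a conditionally independent copy of $X^Q$ under $\PP_{R\delta_{\xi_\zeta}}$. Otherwise let $X'=0$. Set $Y^Q=I_{\zeta\wedge\tau}+X'$.

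We also compare \eqref{trunk} with the backbone constructed for fixed $\epsilon$ in \cite[Section 3]{as}. Let $E^*$ be the event that $S=N$ and at least two excursions have non-empty labels. Then
\[
\PP_{r\delta_y}(E^*)=e^{-ru^N(y)}\sum_{j\ge2}\frac{r^j}{j!}\sum_{\substack{C_1\cup\dots\cup C_j=N\\ C_k\neq\emptyset}}\ \prod_{k=1}^jv_{C_k}(y).
\]
Let $\QQ^*_y$ be the joint law of the initial branch of that backbone and the mass created at its first node. On the event that there is such a node and its mass is positive, the construction in \cite{as} reads
\begin{equation}\label{astrunk}
\QQ_y^*(\Phi)=\frac1{v^N(y)}P_y\int_0^\ell dt\,e^{-\int_0^t\psi_0'(u^N(\xi_s))ds}\int_0^\infty\pi(dr)\,\PP_{r\delta_{\xi_t}}(E^*)\,\Phi(\xi_{\le t},r).
\end{equation}

\begin{theorem}\label{jump}
Let $m_n=\infty$. As $\epsilon\to0$,
\begin{enumerate}
\item the total variation distance between $\N_y(X^Q\in\cdot\mid E)$ and the law of $Y^Q$ tends to $0$;
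\item the total variation distance between $\QQ_y^*$ and $\QQ_y$ tends to $0$;
\item $R\to\infty$ in $\QQ_y$-probability.
\end{enumerate}
\end{theorem}

We need a decomposition at the first branch point. It is a form of the inductive step in \cite[Theorem 3.1]{as}, and we include a direct proof.

\begin{lemma}\label{first}
For measurable $\Phi\ge0$,
\begin{multline*}
\N_y(\Phi(X^Q);E)\ge P_y\big[e^{-\la I_\tau,u^N\ra}v^N(\xi_\tau)\Phi(I_\tau);\tau<\ell\big]\\
+P_y\int_0^\tau dt\,e^{-\la I_t,u^N\ra}\int_0^\infty\pi(dr)\,\PP_{r\delta_{\xi_t}}\big[\Phi(I_t+X^Q);E^*\big].
\end{multline*}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be continuous on $\partial Q$. Write $e_\phi=e^{-\la X^Q,\phi\ra}$ and $q^A=V_Q(\phi+u^A)$. By the Markov property,
\begin{gather*}
w:=\N_\cdot(e_\phi;E)=-\sum_{A\subset N}(-1)^{|A|}q^A,\\
\PP_{r\delta_\cdot}(e_\phi;E)=\sum_{A\subset N}(-1)^{|A|}e^{-rq^A}.
\end{gather*}
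Hence $w=v^N$ on $\partial Q$, and $Lw=\Lambda(rw-\PP_{r\delta_\cdot}(e_\phi;E))$ in $Q$. On $E\setminus E^*$ exactly one excursion has a non-empty label, and that label is $N$. Since $\N_\cdot(1-e_\phi1_{\{S=\emptyset\}})=q^N$, the Poisson description gives $\PP_{r\delta_\cdot}(e_\phi;E\setminus E^*)=rwe^{-rq^N}$. Therefore
\[
Lw-\psi_0'(q^N)w=-\int_0^\infty\PP_{r\delta_\cdot}(e_\phi;E^*)\,\pi(dr)-a_2\sum\N_\cdot(e_\phi;S=B)\,\N_\cdot(e_\phi;S=B'),
\]
where the sum is over non-empty $B,B'$ with $B\cup B'=N$. Apply the Feynman--Kac formula, and use \eqref{imm} with $\phi+u^N$ in place of $\phi$. This expresses $w(y)$ as the right side of the lemma for $\Phi(\mu)=e^{-\la\mu,\phi\ra}$, plus an $a_2$ term. That term is the Laplace functional of a finite positive measure that does not depend on $\phi$. Laplace functionals determine finite measures, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
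(a) Let $0\le\Phi\le1$. By the strong Markov property of $\xi$, the mean of $W(y)\Phi(Y^Q)$ is
\begin{equation}\label{model}
P_y\big[W(\xi_\tau)\Phi(I_\tau);\tau<\ell\big]+P_y\int_0^\tau dt\int_0^\infty\pi(dr)\,\Pi(r,\xi_t)\,\PP_{r\delta_{\xi_t}}\Phi(I_t+X^Q).
\end{equation}
We compare this with Lemma \ref{first}. On $\overline Q$ the functions $v^N$, $W$ and $g_\epsilon$ are all comparable to $\omega$, and $v^N/W\to1$ uniformly.

Fix $\delta>0$. Considering singleton labels only, we have $\chi(\mu)\ge\prod_i(1-e^{-\la\mu,v_{\{i\}}\ra})$. Now use \eqref{single} on $\partial Q$, Lemma \ref{lln} with $H_QK_i=K_i$, and \eqref{concave}. They show that there is $b\ge1$ such that
\[
\PP_{r\delta_{y'}}\big(\chi(X^Q)\ge(1-\delta)\Pi(r,y')\big)\ge1-\delta
\]
for all $r>b$, all $y'\in Q$ and all small $\epsilon$. Increase $b$ so that $\int_b^\infty r\,\pi(dr)\le\delta$. Since $\PP_{r\delta_{y'}}(E\setminus E^*)\le rv^N(y')$, the Markov property gives, for $r>b$ and any finite measure $\mu$ on $\partial Q$,
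\[
\PP_{r\delta_{y'}}[\Phi(\mu+X^Q);E^*]\ge\Pi(r,y')\big(\PP_{r\delta_{y'}}\Phi(\mu+X^Q)-2\delta\big)-rv^N(y').
\]
Also $\int_{r\le b}\Pi\,d\pi=O(p^N)=o(\omega)$ on $Q$. Integrating in $r$, we get
\begin{multline*}
\int_0^\infty\pi(dr)\,\PP_{r\delta_{y'}}[\Phi(\mu+X^Q);E^*]\\
\ge\int_0^\infty\pi(dr)\,\Pi(r,y')\,\PP_{r\delta_{y'}}\Phi(\mu+X^Q)-(c\delta+o(1))\omega .
\end{multline*}
Insert this in Lemma \ref{first}, and replace $v^N$ by $W$ in the first term there. By \eqref{imm} and $V_Qu^N=u^N$, removing the factors $e^{-\la I_t,u^N\ra}$ then changes the result by at most
\[
c\,\omega\,P_y[\tau+\tau^2]\,\psi_0'\big(\sup\nolimits_Qu^N\big)=o(\omega).
\]
So $\N_y(\Phi(X^Q);E)$ is at least \eqref{model} minus $(c\delta+o(1))\omega$, uniformly in $\Phi$. Divide by $v^N(y)$. Both laws are probability measures and $\delta$ is arbitrary, so this one-sided bound proves (a).

(b) We have $\PP_{r\delta_\cdot}(E^*)\ge\Pi_0$. By \eqref{astrunk} and \eqref{concave}, $\QQ_y^*\ge J_\epsilon\QQ_y$, where
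\[
J_\epsilon=\frac{W(y)}{v^N(y)}\,e^{-\int_0^\zeta\psi_0'(u^N(\xi_s))ds}\prod_{i\in N}\Big(1\wedge\frac{v_{\{i\}}}{p_iK_i}(\xi_\zeta)\Big).
\]
For each path with compact range in $D$ we have $J_\epsilon\to1$. By \eqref{gbound}, the law of the path under $\QQ_y$ is dominated by the measure $c\,P_y\int_0^\ell\overline K(\xi_t)\delta_{\xi_{\le t}}\,dt$. This measure is finite, is carried by such paths, and does not depend on $\epsilon$. Hence $\QQ_y(1-J_\epsilon)^+\to0$, which proves (b).

(c) For fixed $b$ we have $\QQ_y(R\le b)\le c_b\,p^NU\overline K(y)/W(y)\to0$.
\end{proof}

\begin{example}
Finite variance does not prevent the explosion. Let $a_2>0$ and $\pi(dr)=r^{-1-\alpha}1_{\{r\ge1\}}dr$ with $\alpha>1$, and suppose that all $p_i$ equal $p$. If $\alpha>n$, then $v^N\sim p^nK^N$. Otherwise, evaluating $g_\epsilon$ gives
\[
v^N\sim\begin{cases}
p^n\log(1/p)\,U(K_1\cdots K_n),&\alpha=n,\\[1mm]
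p^\alpha\,U\big(\int_0^\infty\prod_i(1-e^{-sK_i})\,s^{-1-\alpha}ds\big),&\alpha<n.
\end{cases}
\]
So for $\alpha=3$ the conditioning on two points has a limit, while the conditioning on three points explodes.
\end{example}

\subsection{Stable branching}
Let $\psi(\lambda)=\lambda^{1+\beta}$ with $0<\beta<1$, so that $\pi(dr)=c_\beta r^{-2-\beta}dr$. Expanding the product $\Pi$ turns Theorem \ref{main}(b) into the closed formula
\[
v^N\sim U\Big[\sum_{A\subset N}(-1)^{|A|}\Big(\sum_{i\in A}p_iK_i\Big)^{1+\beta}\Big].
\]
After relabelling and passing to a subsequence, we may assume that $p_1\le\dots\le p_n$ and $p_i/p_2\to\theta_i$. Here $\theta_1\in[0,1]$, $\theta_2=1$, and $\theta_i\in[1,\infty]$ for $i\ge3$. Define
\[
k(s,\cdot)=c_\beta s^{-2-\beta}\,\frac{1-e^{-s\theta_1K_1}}{\theta_1}\prod_{i=2}^n\big(1-e^{-s\theta_iK_i}\big),\qquad g_\theta=\int_0^\infty k(s,\cdot)\,ds .
\]
The fraction is read as $sK_1$ if $\theta_1=0$, and $e^{-\infty}=0$.

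\begin{theorem}\label{stable}
Along such a subsequence the following hold.
\begin{enumerate}
\item $v^N(y)/(p_1p_2^\beta)\to Ug_\theta(y)\in(0,\infty)$.
\item Under $\QQ_y$ or $\QQ^*_y$, the pair $(\xi_{\le\zeta},p_2R)$ converges in total variation to a pair $(\xi_{\le\zeta},R_*)$ with law
\[
\Phi\mapsto\frac1{Ug_\theta(y)}P_y\int_0^\ell dt\int_0^\infty ds\,k(s,\xi_t)\,\Phi(\xi_{\le t},s).
\]
\item Under $\N_y(\,\cdot\mid E)$, the measure $p_2X^Q$ converges in law to $1_{\{\zeta<\tau\}}R_*H_Q(\xi_\zeta,\cdot)$, where $H_Q(y',\cdot)$ is harmonic measure from $y'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Substitute $r=s/p_2$. Then $\Pi(r,\cdot)\,\pi(dr)/(p_1p_2^\beta)$ has a density in $s$ that converges pointwise to $k$. This density is bounded by $c_\beta s^{-1-\beta}K_1(1\wedge sK_2)$, whose integral in $s$ is $cK_1K_2^\beta\le c\overline K$. Dominated convergence and Theorem \ref{main}(b) give (a). Together with Theorem \ref{jump}(b), the same argument gives (b).

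By Theorem \ref{jump}(a), it suffices to prove (c) for $p_2Y^Q$. By (b) the measures $I_{\zeta\wedge\tau}$ are tight, so $p_2I_{\zeta\wedge\tau}\to0$ in probability. Since $R\to\infty$, Lemma \ref{lln} shows that on $\{\zeta<\tau\}$ we have $\la X',\phi\ra/R-H_Q\phi(\xi_\zeta)\to0$ in probability, for each continuous $\phi\ge0$. Now apply (b).
\end{proof}

\begin{example}\label{two}
Let $n=2$ and $\theta=\theta_1$. The limiting trunk is the $Ug_\theta$-transform, where
\[
g_\theta=\begin{cases}
\theta^{-1}\big[(\theta K_1+K_2)^{1+\beta}-(\theta K_1)^{1+\beta}-K_2^{1+\beta}\big],&0<\theta\le1,\\[1mm]
(1+\beta)K_1K_2^\beta,&\theta=0.
\end{cases}
\]
The case $\theta=0$ and its mirror image are the two extreme trunks predicted in \cite[Section 4.5]{as}. For the intermediate cases, the informal calculation there suggests
\[
(K_1K_2)^\beta\big(\vartheta K_1+(1-\vartheta)K_2\big)^{1-\beta},\qquad0\le\vartheta\le1,
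\]
in place of $g_\theta$. For $\theta>0$, none of these functions is a multiple of $g_\theta$. Indeed, by Lemma \ref{linear}(a) the kernels are minimal, so $t=K_1/K_2$ takes arbitrarily small and arbitrarily large values. The ratio $g_\theta/K_2^{1+\beta}$ has order $t$ as $t\to0$ and order $t^\beta$ as $t\to\infty$. The function $t^\beta(\vartheta t+1-\vartheta)^{1-\beta}$ has the first property only if $\vartheta=1$, and then it fails the second. The value $\theta=1$ occurs, for instance, when $D$ is a ball centred at $x$, $d\ge1+2/\beta$, and the targets are equal caps.
\end{example}

\begin{thebibliography}{99}

\bibitem{ad} Abraham, R. and Delmas, J.-F. (2014) {\sl Local limits of conditioned Galton--Watson trees: the condensation case.} Electron. J. Probab. 19, no. 56.

\bibitem{adn} Abraham, R., Delmas, J.-F. and Nassif, M. (2022) {\sl Conditioning (sub)critical L\'evy trees by their maximal degree: decomposition and local limit.} arXiv:2211.02317.

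\bibitem{al} Abraham, R. and Le Gall, J.-F. (1994) {\sl Sur la mesure de sortie du super mouvement brownien.} Probab. Theory Related Fields 99, 251--275.

\bibitem{an} Ancona, A. (1978) {\sl Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un ouvert lipschitzien.} Ann. Inst. Fourier 28, no. 4, 169--213.

\bibitem{as} Athreya, S. R. and Salisbury, T. S. (2011) {\sl Blowup and conditionings of $\psi$-super Brownian exit measures.} arXiv:1103.1839.

\bibitem{cfz} Cranston, M., Fabes, E. and Zhao, Z. (1988) {\sl Conditional gauge and potential theory for the Schr\"odinger operator.} Trans. Amer. Math. Soc. 307, 171--194.

\bibitem{dl} Duquesne, T. and Le Gall, J.-F. (2002) {\sl Random trees, L\'evy processes and spatial branching processes.} Ast\'erisque 281.

\bibitem{dy02} Dynkin, E. B. (2002) {\sl Diffusions, Superdiffusions and Partial Differential Equations.} Amer. Math. Soc., Providence, R.I.

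\bibitem{dy04} Dynkin, E. B. (2004) {\sl Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations.} University Lecture Series 34, Amer. Math. Soc., Providence, R.I.

\bibitem{ew} Etheridge, A. M. and Williams, D. R. E. (2003) {\sl A decomposition of the $(1+\beta)$-superprocess conditioned on survival.} Proc. Roy. Soc. Edinburgh Sect. A 133, 829--847.

\bibitem{ev} Evans, S. N. (1993) {\sl Two representations of a conditioned superprocess.} Proc. Roy. Soc. Edinburgh Sect. A 123, 959--971.

\bibitem{gv} Gmira, A. and V\'eron, L. (1991) {\sl Boundary singularities of solutions of some nonlinear elliptic equations.} Duke Math. J. 64, 271--324.

\bibitem{ja} Janson, S. (2012) {\sl Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation.} Probab. Surv. 9, 103--252.

\bibitem{ke} Keller, J. B. (1957) {\sl On solutions of $\Delta u=f(u)$.} Comm. Pure Appl. Math. 10, 503--510.

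\bibitem{klmr} Kyprianou, A. E., Liu, R.-L., Murillo-Salas, A. and Ren, Y.-X. (2012) {\sl Supercritical super-Brownian motion with a general branching mechanism and travelling waves.} Ann. Inst. H. Poincar\'e Probab. Statist. 48, 661--687.

\bibitem{os} Osserman, R. (1957) {\sl On the inequality $\Delta u\ge f(u)$.} Pacific J. Math. 7, 1641--1647.

\bibitem{rr} Riera, A. and Rosales-Ortiz, A. (2022) {\sl The structure of the local time of Markov processes indexed by L\'evy trees.} arXiv:2205.04446.

\bibitem{ss} Salisbury, T. S. and Sezer, A. D. (2013) {\sl Conditioning super-Brownian motion on its boundary statistics, and fragmentation.} Ann. Probab. 41, 3617--3657.

\bibitem{sv1} Salisbury, T. S. and Verzani, J. (1999) {\sl On the conditioned exit measures of super Brownian motion.} Probab. Theory Related Fields 115, 237--285.

\bibitem{sv2} Salisbury, T. S. and Verzani, J. (2000) {\sl Non-degenerate conditionings of the exit measures of super-Brownian motion.} Stochastic Process. Appl. 87, 25--52.

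\end{thebibliography}
\end{document}
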